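\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HMf}{\widehat{\mathit{HM}}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Solv}{\mathsf{Solv}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}
\title{Monopoles on SOLV manifolds by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of F.~Lin's theorem that, on a $\Solv$ rational homology sphere with small fibers, the Seiberg-Witten equations have small regular perturbations without irreducible solutions. The argument rests on two integral identities and the Poincar\'e inequality on a flat torus, and it applies as soon as the fibers have diameter at most $1$.
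\end{abstract}
\maketitle

There are few Riemannian three-manifolds on which the solutions of the Seiberg-Witten equations are known. The classical examples are flat or have positive scalar curvature \cite{KM}, and in those cases the Weitzenb\"ock formula rules out irreducible solutions. Manifolds modeled on Thurston's geometry $\Solv$ have scalar curvature $-2$, so this argument does not apply to them. Nevertheless, Lin \cite{Lin} found that $\Solv$ rational homology spheres behave in the same way once the flat tori which foliate them, the \textit{fibers}, have been shrunk sufficiently. The purpose of this note is to give a simpler proof of his theorem, which we state with an explicit smallness condition.

\begin{thm}\label{main}
Let $Y$ be a rational homology sphere with a $\Solv$ metric whose fibers have diameter at most $1$. Then, for every spin$^c$ structure, the Seiberg-Witten equations on $Y$ have arbitrarily small regular perturbations with no irreducible solutions.
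\end{thm}

Any $\Solv$ metric satisfies the hypothesis after its fibers are rescaled by a small enough factor (see Section \ref{geometry}), so the monopole Floer homology of $Y$ is as simple as it can be.

\begin{cor}\label{corol}
Every $\Solv$ rational homology sphere $Y$ is an $L$-space, that is, $\HMf_*(Y,\spin)\cong\mathbb{Z}[U]$ for all spin$^c$ structures $\spin$.
\end{cor}

The Heegaard Floer counterpart of the corollary is due to Boyer, Gordon and Watson \cite{BGW} (see \cite{RR} for integer coefficients); these arguments are topological, and do not describe the solutions of the equations. Lin's proof starts from a criterion of Lin and Lipnowski \cite{LL}, refining \cite{LinSpec}, which for a $\Solv$ metric excludes irreducible solutions of the unperturbed equations when the first eigenvalue $\lambda_1^*$ of the Laplacian on coexact $1$-forms is at least $1$. He obtains this bound by Fourier analysis on the solvable group. Since the bound can be attained, it leaves no room for perturbing. Transversality is therefore treated by a limiting argument in the blown-up configuration space, a second Fourier analysis for the Dirac operator, and a study of spin structures on finite covers.\footnote{Our comparisons are with the arXiv version of \cite{Lin}.}

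We use the same perturbation as \cite{Lin} and \cite[Section 37]{KM}, namely
\begin{equation}\label{SW}
D_B\Psi=\delta\Psi,\qquad \tfrac12\rho(F_{B^t})=(\Psi\Psi^*)_0
\end{equation}
for a real number $\delta$, but we do not regard $\delta$ as an error term. If it is carried exactly through the argument of \cite{LL}, one obtains a criterion which sees the \textit{signs} of the eigenvalues of $\ast d$.

\begin{thm}\label{spectral}
Let $Y$ be a rational homology sphere with a $\Solv$ metric, and let $\delta\in\mathbb{R}$. If \eqref{SW} has an irreducible solution in some spin$^c$ structure, then the operator $\ast d$ on coclosed $1$-forms has an eigenvalue $\lambda$ with
\begin{equation*}
\lambda(\lambda+2\delta)<1.
\end{equation*}
\end{thm}

For $\delta=0$ the inequality describes the interval $(-1,1)$, and changing $\delta$ moves both endpoints in the same direction. We will see that the spectrum misses this interval and at least one of its endpoints. Hence a small $\delta$ of the appropriate sign works for all spin$^c$ structures at once, and nothing needs to be known about harmonic spinors. (When $\lambda_1^*>1$ the sign is irrelevant, and more general perturbations are allowed; see \cite{LinDir}.)

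Section \ref{geometry} collects the facts about $\Solv$ that we need. In Section \ref{spectralbound} we prove the statement about the spectrum. The observation which replaces the Fourier analysis of \cite{Lin} is that, after completing squares, only the component of a $1$-form normal to the fibers has to be estimated, and this component has mean zero on each fiber by Stokes' theorem. Theorems \ref{spectral} and \ref{main} are proved in Section \ref{trans}. Apart from textbook geometry, we quote only the general theory of perturbations from \cite{KM}.

\section{Compact Solvmanifolds and their fibers}\label{geometry}

We refer to \cite{Sco} for the following standard material. The space $\Solv$ is the Lie group $\mathbb{R}^2\rtimes\mathbb{R}$, with coordinates $(x,y,z)$, equipped with the metric and orientation for which the left-invariant forms
\begin{equation*}
\X=e^zdx,\qquad \Y=e^{-z}dy,\qquad \Z=dz
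\end{equation*}
are a positive orthonormal coframe. They satisfy
\begin{equation}\label{coframe}
\ast d\X=\Y,\qquad \ast d\Y=\X,\qquad d\Z=0.
\end{equation}
The dual vector fields $e_1,e_2,e_3$ are divergence free, and the non-zero covariant derivatives of the coframe are
\begin{equation}\label{LC}
\nabla_{e_1}\X=-\Z,\qquad \nabla_{e_1}\Z=\X,\qquad \nabla_{e_2}\Y=\Z,\qquad \nabla_{e_2}\Z=-\Y.
\end{equation}
The Ricci tensor is $-2\,\Z\otimes\Z$. In particular it is non-positive, and the scalar curvature is $-2$.

Let $Y=\Pi\backslash\Solv$ be a rational homology sphere. As $\Solv$ has orientation-reversing isometries, we may assume that $Y$ carries the induced orientation. The left translations have finite index in the isometry group, so $\tilde Y=(\Pi\cap\Solv)\backslash\Solv$ is a finite cover of $Y$ on which $\X,\Y,\Z$ are defined. It is a bundle over the circle whose fibers are the flat tori $(\mathbb{R}^2/\Lambda)\times\{z\}$, where $\Lambda=\Pi\cap\mathbb{R}^2$. These are the fibers in Theorem \ref{main}; they project to the leaves of the torus semibundle $Y$. Their diameters are bounded because $\tilde Y$ is compact. Conjugating $\Pi$ by $(x,y,z)\mapsto(tx,ty,z)$, with $t>0$, gives another $\Solv$ metric on $Y$, in which all the diameters are multiplied by $t$.

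The size of the fibers will be used only through the following well-known inequality.

\begin{lemma}\label{poincare}
If $T$ is a flat torus of diameter at most $1$ and $u:T\to\mathbb{R}$ has mean zero, then $\int_T|du|^2\geq\pi^2\int_Tu^2$.
\end{lemma}
\begin{proof}
In Euclidean coordinates, each non-zero eigenvalue of the Laplacian has the form $|\mu|^2$, with eigenfunction $p\mapsto e^{i\mu\cdot p}$. This function takes both values $1$ and $-1$, and points where it does so are at distance at least $\pi/|\mu|$. Hence $|\mu|\geq\pi$.
\end{proof}

\section{The spectrum of $\ast d$}\label{spectralbound}

The operator $\ast d$ on coclosed $1$-forms is self-adjoint, with discrete spectrum and an orthonormal basis of eigenforms. All that we need to know about its eigenvalues is the following. Throughout, $\|\cdot\|$ is the $L^2$ norm.

\begin{prop}\label{gap}
Let $Y$ be as in Theorem \ref{main}. Every eigenvalue $\lambda$ of $\ast d$ on coclosed $1$-forms satisfies $|\lambda|\geq1$, and $1$ and $-1$ are not both eigenvalues.
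\end{prop}
\begin{proof}
Take a coclosed $1$-form on $Y$ and write its pullback to $\tilde Y$ as $\xi=f\X+g\Y+h\Z$. Denoting derivatives along $e_1,e_2,e_3$ by subscripts, we have by \eqref{LC}
\begin{align*}
\nabla_{e_1}\xi&=(f_1+h)\X+g_1\Y+(h_1-f)\Z,\\
\nabla_{e_2}\xi&=f_2\X+(g_2-h)\Y+(h_2+g)\Z,\\
\nabla_{e_3}\xi&=f_3\X+g_3\Y+h_3\Z.
\end{align*}
Summing the squares and integrating the terms $fh_1$ and $gh_2$ by parts, we get
\begin{equation*}
\|\nabla\xi\|^2=\int_{\tilde Y}|df|^2+|dg|^2+|dh|^2+f^2+g^2+2h^2+4h(f_1-g_2).
\end{equation*}
As $\xi$ is coclosed, the Bochner formula reads $\|d\xi\|^2=\|\nabla\xi\|^2-2\|h\|^2$. Completing squares, we obtain
\begin{equation}\label{squares}
\|d\xi\|^2-\|\xi\|^2=\|df+2h\X\|^2+\|dg-2h\Y\|^2+\big(\|dh\|^2-9\|h\|^2\big).
\end{equation}
Since $H^2(Y;\mathbb{R})=0$, the closed form $\ast\xi$ is exact, so that $\int_Th=\int_T\ast\xi=0$ for every fiber $T$. Lemma \ref{poincare}, applied on each fiber, gives $\|dh\|^2\geq\pi^2\|h\|^2$. As $\pi^2>9$, it follows from \eqref{squares} that $\|d\xi\|\geq\|\xi\|$, with equality only if $h=0$ and $f,g$ are constant.

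This proves the first claim. By \eqref{coframe}, it also shows that an eigenform with eigenvalue $\pm1$ pulls back to a constant multiple of $\X\pm\Y$. If both signs occurred, then $\X$ and $\Y$ would descend to $Y$, and so would $\Z=\ast(\X\wedge\Y)$. But $\Z$ is closed, and a nowhere vanishing $1$-form on a closed manifold is not exact. This contradicts $b_1(Y)=0$.
\end{proof}

\begin{remark}
Identity \eqref{squares} can be viewed as an integrated form of the second order equations for $f,g,h$ which are derived in \cite{Lin} and estimated there one Fourier mode at a time. The role of $\X$ and $\Y$ as the extremal forms was also found there.
\end{remark}

\section{Perturbations and transversality}\label{trans}

We follow the conventions of \cite{KM}. In a positive orthonormal frame, Clifford multiplication $\rho$ is given by anticommuting skew-hermitian matrices $\sigma_1,\sigma_2,\sigma_3$ with $\sigma_j^2=-1$ and $\sigma_1\sigma_2=-\sigma_3$. We write $\langle\cdot,\cdot\rangle$ for the \textit{real} inner product on spinors, and associate with a spinor $\Psi$ the real $1$-form $\xi$ with components
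\begin{equation*}
\xi_j=\tfrac12\langle i\sigma_j\Psi,\Psi\rangle.
\end{equation*}
For $\delta=0$, the next lemma is the key identity of \cite{LL}. The two consequences of the Dirac equation used in its proof are classical: they are the conservation law and the Gordon decomposition of the Dirac current.

\begin{lemma}\label{identity}
If $D_B\Psi=\delta\Psi$, then $\xi$ is coclosed, and at every point
\begin{equation*}
|\Psi|^4=4|\xi|^2,\qquad |\Psi|^2|\nabla_B\Psi|^2=|\nabla\xi|^2+|{\ast d\xi}+2\delta\xi|^2.
\end{equation*}
\end{lemma}
\begin{proof}
The spinors $i\Psi,i\sigma_1\Psi,i\sigma_2\Psi,i\sigma_3\Psi$ are orthogonal and have length $|\Psi|$. The spinor bundle has real rank four, so for any spinor $\Phi$
\begin{equation}\label{pyth}
|\Psi|^2|\Phi|^2=\sum_j\langle i\sigma_j\Psi,\Phi\rangle^2+\langle i\Psi,\Phi\rangle^2.
\end{equation}
The choice $\Phi=\Psi$ gives the first identity. Write $\nabla_k$ for the covariant derivative along the $k$th vector of the frame. Since $\rho$ is parallel, the components of $\nabla\xi$ are $\nabla_k\xi_j=\langle i\sigma_j\Psi,\nabla_k\Psi\rangle$. Pairing the equation $\delta\Psi=\sum_k\sigma_k\nabla_k\Psi$ with $i\Psi$ and with $i\sigma_3\Psi$, we find
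\begin{align*}
0&=-\sum_k\langle i\sigma_k\Psi,\nabla_k\Psi\rangle=d^*\xi,\\
2\delta\xi_3&=-\sum_k\langle i\sigma_k\sigma_3\Psi,\nabla_k\Psi\rangle=-\nabla_1\xi_2+\nabla_2\xi_1+\langle i\Psi,\nabla_3\Psi\rangle.
\end{align*}
The last line and its cyclic permutations say that $\langle i\Psi,\nabla_k\Psi\rangle=(\ast d\xi+2\delta\xi)_k$. Now put $\Phi=\nabla_k\Psi$ in \eqref{pyth} and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $(B,\Psi)$ solve \eqref{SW}, with $\Psi\not\equiv0$. Since $s=-2$ and $(\Psi\Psi^*)_0\Psi=\frac12|\Psi|^2\Psi$, the Weitzenb\"ock formula $D_B^2=\nabla_B^*\nabla_B+\frac12\rho(F_{B^t})+\frac s4$ gives
\begin{equation*}
\nabla_B^*\nabla_B\Psi+\tfrac12|\Psi|^2\Psi=(\delta^2+\tfrac12)\Psi.
\end{equation*}
As in \cite{LinSpec}, we take the $L^2$ inner product with $|\Psi|^2\Psi$:
\begin{equation*}
\int_Y|\Psi|^2|\nabla_B\Psi|^2+\tfrac12\big|d|\Psi|^2\big|^2+\tfrac12|\Psi|^6=(\delta^2+\tfrac12)\int_Y|\Psi|^4.
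\end{equation*}
Discard the second and third terms, the latter of which has positive integral. By Lemma \ref{identity},
\begin{equation*}
\|\nabla\xi\|^2+\|{\ast d\xi}+2\delta\xi\|^2<(4\delta^2+2)\|\xi\|^2.
\end{equation*}
The form $\xi$ is coclosed and the Ricci curvature is non-positive, so $\|d\xi\|\leq\|\nabla\xi\|$ by the Bochner formula. Expanding the square and dividing by $2$, we are left with
\begin{equation*}
\|{\ast d\xi}\|^2+2\delta\langle\ast d\xi,\xi\rangle_{L^2}<\|\xi\|^2.
\end{equation*}
The theorem follows by expanding $\xi$ in eigenforms of $\ast d$.
\end{proof}

The passage from \eqref{SW} to a regular perturbation is standard, and does not involve $\Solv$ geometry. Fix a spin$^c$ structure and work with configurations of class $L^2_k$ for a large $k$. A perturbation is the formal gradient $\q$ of a gauge-invariant function, and the perturbed equations are $\operatorname{grad}\mathcal{L}+\q=0$, where $\mathcal{L}$ is the Chern-Simons-Dirac functional. It is \textit{regular} if the critical points in the blow-up are non-degenerate and the moduli spaces of trajectories between them are cut out transversely. Equations \eqref{SW} correspond to the tame perturbation $\q_\delta=\operatorname{grad}(-\frac\delta2\|\Psi\|^2)$. Let $\mathcal{P}$ be a large Banach space of tame perturbations in the sense of \cite[Section 11.6]{KM}, chosen to contain the line of the $\q_\delta$. We use three general facts.
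\begin{enumerate}
\item[(a)] The map $(\q,B,\Psi)\mapsto(\operatorname{grad}\mathcal{L}+\q)(B,\Psi)$ is smooth from $\mathcal{P}\times L^2_k$ to $L^2_{k-1}$ \cite[Section 11.6]{KM}.
\item[(b)] Given a convergent sequence in $\mathcal{P}$ and a solution for each of its terms, a subsequence of the solutions converges in $L^2_k$, after gauge transformations, to a solution for the limit \cite[Sections 10.7 and 11.6]{KM}.
\item[(c)] Regular perturbations are dense in $\mathcal{P}$ \cite[Sections 12 and 15]{KM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $-1$ is not an eigenvalue of $\ast d$. By Proposition \ref{gap} and the discreteness of the spectrum, there is $\varepsilon>0$ such that every eigenvalue on coclosed forms satisfies $\lambda\geq1$ or $\lambda\leq-1-2\varepsilon$. For $\delta\in[0,\varepsilon]$, the numbers $\lambda$ and $\lambda+2\delta$ are then both at least $1$ or both at most $-1$, so by Theorem \ref{spectral} the equations \eqref{SW} have no irreducible solutions. If $-1$ is an eigenvalue, then $1$ is not, and the symmetric argument applies to $\delta\in[-\varepsilon,0]$.

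For such $\delta$, the only solution up to gauge is $(B_0,0)$, where $B_0^t$ is flat. Choose $\delta$ in this interval, as small as we wish, outside the discrete spectrum of $D_{B_0}$. By (c), it suffices to show that no $\q$ close to $\q_\delta$ has irreducible solutions.

Restrict $\operatorname{grad}\mathcal{L}+\q$ to the Coulomb slice $\{(B_0+b,\Psi):d^*b=0\}$, and project its $1$-form component to the coclosed forms. For $\q=\q_\delta$, the derivative of the resulting map at $(B_0,0)$ is $\ast d\oplus(D_{B_0}-\delta)$, which is invertible by $b_1(Y)=0$ and the choice of $\delta$. By (a) and the implicit function theorem, there is a ball in the slice, centered at $(B_0,0)$, in which this map has exactly one zero for each $\q$ close to $\q_\delta$. The zero set is invariant under $\Psi\mapsto-\Psi$, so this zero is reducible. Finally, by (b), if $\q$ is close enough to $\q_\delta$ then every solution is gauge equivalent to one in the ball.
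\end{proof}

\begin{proof}[Proof of Corollary \ref{corol}]
Shrink the fibers and perturb as above. The complex computing $\HMf_*(Y,\spin)$ has one generator for each negative eigenvalue of the perturbed Dirac operator at the unique reducible solution. Exactly as for a metric of positive scalar curvature \cite[Sections 22.7 and 36.1]{KM}, consecutive generators differ in degree by $2$ and are related by $U$, so the homology is $\mathbb{Z}[U]$.
\end{proof}

\begin{remark}
The choice of the sign of $\delta$ cannot be avoided. Suppose that $\eta=(\X+\Y)/\sqrt2$ descends to $Y$. This happens, for instance, when $\Pi$ is generated by the lattice spanned by $(1,1)$ and $(\sqrt3,-\sqrt3)$, the map $(x,y,z)\mapsto(y+\frac12,x+\frac12,-z)$, and the conjugate of this map by $(0,0,\log(2+\sqrt3))\in\Solv$.

By \eqref{LC}, the spin Dirac operator of $\Solv$ in the left-invariant trivialization is $\sum\sigma_je_j$, so a constant unit spinor $\psi$ with $i\rho(\eta)\psi=\psi$ is harmonic. Each element of $\Pi$ acts on the frame by a constant rotation fixing $\eta$, and this rotation has a unique lift to $\mathrm{U}(2)$ fixing $\psi$. We obtain a spin$^c$ structure on $Y$ and a connection $B_0$ with $B_0^t$ flat and $D_{B_0}\psi=0$. Since $\rho(d\eta)=\rho(\ast\eta)=-\rho(\eta)$ and $(\psi\psi^*)_0=\frac i2\rho(\eta)$, the pair
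\begin{equation*}
\big(B_0+i\delta\eta,\ \sqrt{-2\delta}\,\psi\big)
\end{equation*}
is an irreducible solution of \eqref{SW} for every $\delta<0$. The construction also shows that the spin$^c$ structures determined by $\pm\eta$ carry harmonic spinors, contrary to what is asserted in the last section of the arXiv version of \cite{Lin}. As we have seen, the main theorem of that paper is unaffected.
\end{remark}

\begin{thebibliography}{BGW13}

\bibitem[BGW13]{BGW}
S.~Boyer, C.~McA.~Gordon and L.~Watson, \textit{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem[KM07]{KM}
P.~Kronheimer and T.~Mrowka, \textit{Monopoles and three-manifolds}, New Mathematical Monographs 10, Cambridge University Press, 2007.

\bibitem[Lin20a]{Lin}
F.~Lin, \textit{Monopole Floer homology and SOLV geometry}, Ann. H. Lebesgue \textbf{3} (2020), 1117--1131; arXiv:1812.10848.

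\bibitem[Lin20b]{LinSpec}
F.~Lin, \textit{Monopole Floer homology and the spectral geometry of three-manifolds}, Comm. Anal. Geom. \textbf{28} (2020); arXiv:1705.08817.

\bibitem[Lin24]{LinDir}
F.~Lin, \textit{Topology of the Dirac equation on spectrally large three-manifolds}, arXiv:2401.02724.

\bibitem[LL22]{LL}
F.~Lin and M.~Lipnowski, \textit{The Seiberg-Witten equations and the length spectrum of hyperbolic three-manifolds}, J. Amer. Math. Soc. \textbf{35} (2022); arXiv:1810.06346.

\bibitem[RR17]{RR}
J.~Rasmussen and S.~D.~Rasmussen, \textit{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017), 738--805.

\bibitem[Sco83]{Sco}
P.~Scott, \textit{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\end{thebibliography}

\end{document}
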